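\documentclass[a4paper,10pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}

\numberwithin{equation}{section}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cS}{\mathcal{S}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}
\title{A Short Proof of Heath-Brown's Bound\\ for the Average Analytic Rank}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Assuming the Riemann Hypothesis for elliptic curve $L$-functions,
Heath-Brown proved that elliptic curves over $\Q$, ordered by height,
have average analytic rank at most 2. We give a short proof. Its main
step is an unconditional bound for the mean trace of Frobenius at a
single prime, obtained from Poisson summation and the reciprocity law
for fractions. No averaging over the prime is needed.
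\end{abstract}

\section{Introduction}
Our aim is to simplify the proof of the main theorem of Heath-Brown
\cite{HB}. For integers $a,b$ let $E_{a,b}$ be the curve
$y^2=x^3+ax+b$, with discriminant $\Delta=-16(4a^3+27b^2)$. Each
elliptic curve over $\Q$ is represented exactly once by the set
\[\cC=\{(a,b)\in\Z^2:\ \Delta\neq0,\mbox{ and no prime $\ell$ has both
$\ell^4|a$ and $\ell^6|b$}\}.\]
Fix smooth, non-negative, compactly supported functions $w_1,w_2$,
neither of them identically zero, and put
\[A=T^{1/3},\qquad B=T^{1/2},\qquad w_T(a,b)=w_1(a/A)\,w_2(b/B),\]
and
\[\cS(T)=\sum_{(a,b)\in\cC}w_T(a,b).\]
With $r(E)$ denoting the analytic rank, the result to be proved is the
following.

\begin{theorem}[Heath-Brown]
If the Riemann Hypothesis holds for the $L$-function of every elliptic
curve over $\Q$, then
\[\frac{1}{\cS(T)}\sum_{(a,b)\in\cC}w_T(a,b)\,r(E_{a,b})\le 2+o(1)
\qquad(T\to\infty).\]
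\end{theorem}
This is \cite[Theorem 1]{HB}, except that our weights need not vanish
at the origin. We do not treat the further results of \cite{HB}, on
large ranks and on quadratic twists.

The explicit formula gives the bound $\frac12+\frac1\nu$ if one can
control the average trace of Frobenius for primes $p\le T^{\nu}$. After
Poisson summation this is a question about the sums
\begin{equation}\label{1.1}
\sum_{|h|\le H}\ \sum_{0<|k|\le K}\Big(\frac kp\Big)
e\Big(-\frac{h^3\overline{k}^2}{p}\Big),\qquad H=\frac pA,\quad
K=\frac pB,
\end{equation}
where $e(x)=\exp(2\pi ix)$. The trivial estimate allows any $\nu<5/9$,
and gives Brumer's bound $2.3$ \cite{Br}. To reach every $\nu<2/3$,
Heath-Brown averages over $p$. He extends the average to all integers,
applies Cauchy's inequality, reciprocity and Poisson summation in the
modulus, and finally estimates a sum of highest common factors
$(k^2,h_1^3-h_2^3)$. Better constants are now known, by harder arguments
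which also average over $p$. Young \cite{Yo} obtained $25/14$, assuming
the Riemann Hypothesis for Dirichlet and symmetric square $L$-functions
as well. Baier and Zhao \cite{BZ} obtained $27/14$ without these extra
hypotheses, using the quadratic large sieve and estimates for zeros and
moments of Dirichlet $L$-functions.

We shall keep both $p$ and $k$ fixed and sum over $h$ alone.
Reciprocity changes the modulus in (\ref{1.1}) from $p$ to $k^2$, and
\[K^2/H=pT^{-2/3}.\]
Thus, in exactly the range needed for Theorem 1, the sum over $h$ is
longer than its new modulus. It therefore reduces to a complete cubic
sum modulo a square, which is estimated in a few lines. This removes
the average over $p$, Cauchy's inequality and the highest common factor
sum. We also dispense with the two estimates of Brumer used in
\cite{HB} for squares of primes and for non-minimal models. Beyond the
explicit formula and standard facts about elliptic curves, we need only
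Poisson summation, the modulus of a Gauss sum, and the estimates of
Chebyshev and Mertens.

The individual tools are all familiar. The framework is Brumer's, and
reciprocity is applied to (\ref{1.1}) in both \cite{HB} and \cite{Yo}.
The closest precedent for \S4 is Young's study in \cite{Yo} of a model
sum, in which $p$ is replaced by a variable running over integers.
Phases modulo $k^2$ and a dual variable of length about $K^2/H$ occur
there too. Our handling of bad primes and of prime squares is close to
that of \cite{Yo} and \cite{BZ}, and the sieve in \S5 is adapted from
the one used for quadratic twists in \cite[\S8]{HB}. What we add is the
estimate for an individual prime in Lemma 2, and the short route to
Theorem 1 which it provides.

\section{Preliminaries}
Fix $\delta\in(0,\frac13)$, let $T$ be large, and set
\[X=T^{2/3-\delta},\qquad \cL=\log X,\qquad
\kappa=\frac{\log T}{\cL}+\frac12=\frac{1}{2/3-\delta}+\frac12 .\]
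Implied constants may depend on $\delta$, $w_1$ and $w_2$. We write
$\hat g(\xi)=\int g(x)e(-x\xi)\,dx$ and $I=\hat w_1(0)\hat w_2(0)$, so
that $I>0$.

If $f$ is a function on $\Z$ of period $q$, if $g$ is a Schwartz
function, and if $Y>0$, then Poisson summation gives
\begin{equation}\label{2.1}
\sum_{n\in\Z}f(n)g\Big(\frac nY\Big)=\frac Yq\sum_{m\in\Z}
\hat g\Big(\frac{mY}{q}\Big)\sum_{u\bmod q}f(u)e\Big(\frac{mu}{q}\Big).
\end{equation}
When $f$ is the characteristic function of a residue class, the terms
$m\neq0$ contribute $O_g(1)$. Hence
\begin{equation}\label{2.2}
\sum_{(a,b)\equiv(u,v)\bmod q}w_T(a,b)=\frac{IAB}{q^2}
+O\Big(\frac Bq\Big)\qquad(1\le q\le B).
\end{equation}

We next recall the explicit formula. Let $E$ be an elliptic curve over
$\Q$ of conductor $N_E$, and write
\[-\frac{L_E'}{L_E}(s)=\sum_{p}\sum_{m\ge1}\frac{t(p^m)\log p}{p^{ms}},\]
so that $|t(p^m)|\le2p^{m/2}$ by Hasse's bound. Since $E$ is modular
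\cite{Wi,TW,BCDT}, Mestre's formula \cite{Me} applies (see also
\cite[\S2]{Br}). For the test function $F(x)=\max(0,1-|x|/\cL)$ it reads
\begin{align}
\cL\sum_{\gamma}\Big(\frac{\sin(\gamma\cL/2)}{\gamma\cL/2}\Big)^2
={}&\log\frac{N_E}{4\pi^2}
-2\sum_{p,m}\frac{t(p^m)\log p}{p^m}F(m\log p)\nonumber\\
&-2\int_0^\infty\Big(\frac{F(x)}{e^x-1}-\frac{e^{-x}}{x}\Big)dx,
\label{2.3}
\end{align}
where $1+i\gamma$ runs over the non-trivial zeros of $L_E(s)$, with
multiplicity.

From now on $p$ denotes an odd prime. For all integers $a,b$ we put
\[\sigma_p(a,b)=-\sum_{x\bmod p}\Big(\frac{x^3+ax+b}{p}\Big).\]
If $p\nmid\Delta$, then $E_{a,b}$ has $t(p)=\sigma_p$ and
$t(p^2)=\sigma_p^2-2p$. If $p|\Delta$, then the cubic factors as
$(x-u)^2(x-v)$ over $\F_p$, whence $|\sigma_p|\le1$. We define
\begin{align*}
U_1(a,b)&=\sum_{p\le X}\frac{\log p}{p}F(\log p)\,\sigma_p(a,b),\\
U_2(a,b)&=\sum_{p\le\sqrt X}\frac{\log p}{p^2}F(2\log p)
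\big(\sigma_p(a,b)^2-p\big),
\end{align*}
and
\[M(a,b)=\kappa-\frac{2}{\cL}\big(U_1(a,b)+U_2(a,b)\big).\]
Finally let $r(a,b)=r(E_{a,b})$ if $\Delta\neq0$, and $r(a,b)=0$ if
$\Delta=0$. The following inequality then covers minimal, non-minimal
and singular equations alike.

\begin{lemma}
Under the hypothesis of Theorem 1 we have
\[r(a,b)\le M(a,b)+O(\cL^{-1/2})\]
for all integers $a,b$ with $w_T(a,b)\neq0$.
\end{lemma}

Suppose first that $\Delta\neq0$. Every $\gamma$ in (\ref{2.3}) is real,
so the left-hand side is at least $r(a,b)\cL$. On the right we have
$N_E\le|\Delta|\ll T$. The integral is $O(1)$, since
$0\le1-F(x)\le x/\cL$ for $x\geq 0$. The powers of $2$ and the terms
with $m\ge3$ also contribute $O(1)$. In the remaining terms we replace
$t(p)$ by $\sigma_p$ and $t(p^2)$ by $(\sigma_p^2-p)-p$, with an error
\[\ll\sum_{p|\Delta}\frac{\log p}{\sqrt p}
\le\sum_{p\le\cL}\frac{\log p}{\sqrt p}+\frac{\log|\Delta|}{\sqrt{\cL}}
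\ll\sqrt{\cL}.\]
Mertens' estimate and partial summation give
\begin{equation}\label{2.4}
\sum_p\frac{\log p}{p}F(m\log p)=\frac{\cL}{2m}+O(1)\qquad(m=1,2).
\end{equation}
Using the case $m=2$ we obtain
\[r(a,b)\cL\le\log T+\frac{\cL}{2}-2U_1-2U_2+O(\sqrt{\cL}),\]
as claimed. If $\Delta=0$ then $|\sigma_p|\le1$ for every $p$. Thus
$U_2\le0$, and $U_1\le\cL/2+O(1)$ by (\ref{2.4}). It follows that
$M\ge\kappa-1+O(1/\cL)>0$, which completes the proof of Lemma 1.

The average of $U_2$ is easily dealt with. If $x\neq x'$ in $\F_p$, the
map
\[(u,v)\mapsto(x^3+ux+v,\ x'^3+ux'+v)\]
is a bijection of $\F_p^2$. So when we expand $\sigma_p(u,v)^2$ and sum
over $u$ and $v$, only the terms $x=x'$ survive. This gives the
classical identity (compare Birch \cite{Bi})
\[\sum_{u,v\bmod p}\sigma_p(u,v)^2=p^2(p-1).\]
Since $\sigma_p^2\le4p$, we deduce from (\ref{2.2}) that
\[\sum_{a,b}w_T(a,b)\big(\sigma_p(a,b)^2-p\big)=-IAB+O(p^2B)\]
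for $p\le\sqrt X$. As $\sqrt X\le A$, it follows that
\begin{equation}\label{2.5}
\sum_{a,b}w_T(a,b)U_2(a,b)\ll AB+B\sqrt X\ll AB.
\end{equation}
Here and below, unrestricted sums over $a,b$ run over all of $\Z^2$.

\section{Theorem 1---Passage to the Dual Sum}
To average $U_1$ we use the following estimate, which is unconditional.

\begin{lemma}
For every odd prime $p\le T^{2/3-\delta}$ we have
\[\sum_{a,b}w_T(a,b)\sigma_p(a,b)\ll p^{1/2}B(\log T)^2.\]
\end{lemma}

Call this sum $\Sigma$, and let $H=p/A$ and $K=p/B$ as before. We do not
assume that $H$ or $K$ exceeds $1$. The only relations we need are
\begin{equation}\label{3.1}
H^3=pK^2,\qquad K^2/H\le T^{-\delta},\qquad K\le T^{1/6}.
\end{equation}
Applying (\ref{2.1}) with $q=p$ in each variable, we find that
\[\Sigma=\frac{AB}{p^2}\sum_{h,k\in\Z}\hat w_1\Big(\frac hH\Big)
\hat w_2\Big(\frac kK\Big)
\sum_{u,v\bmod p}\sigma_p(u,v)e\Big(\frac{hu+kv}{p}\Big).\]
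We insert the definition of $\sigma_p$ and put $y=x^3+ux+v$ in place of
$v$. The inner sum becomes
\[-\sum_{y\bmod p}\Big(\frac yp\Big)e\Big(\frac{ky}{p}\Big)
\sum_{x\bmod p}e\Big(-\frac{kx^3}{p}\Big)
\sum_{u\bmod p}e\Big(\frac{u(h-kx)}{p}\Big).\]
The sum over $y$ is a Gauss sum, independent of $h$. It vanishes if
$p|k$, and has modulus $p^{1/2}$ otherwise. In the latter case the sum
over $u$ picks out $x\equiv h\overline k$, where
$k\overline k\equiv1\pmod p$, and supplies a factor $p$. Hence
\begin{equation}\label{3.2}
|\Sigma|\le\frac{AB}{p^{1/2}}\sum_{p\nmid k}
\Big|\hat w_2\Big(\frac kK\Big)\Big|\,|S(k)|,
\end{equation}
where
\[S(k)=\sum_{h\in\Z}\hat w_1\Big(\frac hH\Big)
e\Big(-\frac{h^3\overline k^2}{p}\Big).\]
Since $S(-k)=S(k)$, we may confine our attention to $k\ge1$.

\section{Lemma 2---A Change of Modulus}
Choose $\overline p$ with $p\overline p\equiv1\pmod{k^2}$. Then
$k^2\overline k^2+p\overline p\equiv1\pmod{pk^2}$, which gives the
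reciprocity law
\[-\frac{\overline k^2}{p}\equiv\frac{\overline p}{k^2}-\frac{1}{pk^2}
\pmod 1.\]
As $H^3=pK^2$, we may therefore write
\[S(k)=\sum_{h\in\Z}e\Big(\frac{\overline ph^3}{k^2}\Big)
g\Big(\frac hH\Big),\qquad
g(y)=\hat w_1(y)\,e\Big(-\frac{K^2}{k^2}y^3\Big).\]
The function $g$ is Schwartz, and (\ref{2.1}) with $q=k^2$ yields
\begin{equation}\label{4.1}
S(k)=H\sum_{m\in\Z}c(m)\,\hat g\Big(\frac{mH}{k^2}\Big),\qquad
c(m)=\frac1{k^2}\sum_{u\bmod k^2}e\Big(\frac{\overline pu^3+mu}{k^2}\Big).
\end{equation}

For $m\neq0$ the trivial bound $|c(m)|\le1$ is enough. Fix an integer
$j\ge1/\delta$, so that in particular $j\ge2$. All derivatives of
$\hat w_1$ decay rapidly, and so Leibniz's rule gives
\[\int_{-\infty}^{\infty}|g^{(j)}(y)|\,dy\ll\Big(1+\frac{K^2}{k^2}\Big)^j.\]
On integrating by parts $j$ times and using (\ref{3.1}), we obtain
\begin{equation}\label{4.2}
\sum_{m\neq0}\Big|\hat g\Big(\frac{mH}{k^2}\Big)\Big|
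\ll\Big(\frac{k^2+K^2}{H}\Big)^j
=\Big(\frac{K^2}{H}\Big)^j\Big(1+\frac{k^2}{K^2}\Big)^j
\le\frac1T\Big(1+\frac{k^2}{K^2}\Big)^j.
\end{equation}

For $m=0$ we have $|\hat g(0)|\le\int|\hat w_1|\ll1$. To bound $c(0)$ we
use the usual device for a square modulus (see \cite[Chapter 12]{IK}),
writing $u=v+kn$ with $1\le v,n\le k$. Then
$u^3\equiv v^3+3v^2kn\pmod{k^2}$, so that the sum over $n$ vanishes
unless $k|3v^2$. Let $k=k_1k_2^2$ with $k_1$ square-free. If $k|3v^2$
then $k|(3v)^2$, whence $k_1k_2|3v$. This leaves at most
$3k/(k_1k_2)$ values of $v$, and therefore
\begin{equation}\label{4.3}
|c(0)|\le\frac{3}{k_1k_2}.
\end{equation}

We now insert (\ref{4.1}), (\ref{4.2}) and (\ref{4.3}) into (\ref{3.2}),
and use the bound $\hat w_2(x)\ll(1+x^2)^{-j-1}$. Since $AH=p$, the
result is
\[\Sigma\ll p^{1/2}B\sum_{k\ge1}\Big(\frac1{k_1k_2}+\frac1T\Big)
\Big(1+\frac{k^2}{K^2}\Big)^{-1}.\]
The terms with $k\le T$ contribute at most
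\[1+\sum_{k_1,k_2\le T}\frac1{k_1k_2}\ll(\log T)^2\]
to the sum, and those with $k>T$ contribute $O(K^2/T)=O(1)$. This proves
Lemma 2.

\section{Theorem 1---Sieving and Conclusion}
Lemma 2 and Chebyshev's estimate show that
\[\sum_{a,b}w_T(a,b)U_1(a,b)\ll B(\log T)^2\sum_{p\le X}
\frac{\log p}{\sqrt p}\ll BX^{1/2}(\log T)^2\ll AB,\]
because $X^{1/2}=AT^{-\delta/2}$. Combining this with (\ref{2.5}), and
with the case $q=1$ of (\ref{2.2}), we have
\begin{equation}\label{5.1}
\sum_{a,b}w_T(a,b)\sim IAB,\qquad
\sum_{a,b}w_T(a,b)M(a,b)\sim\kappa IAB,
\end{equation}
for every fixed pair of weights $w_1,w_2$.

We must still pass from $\Z^2$ to $\cC$. Since ranks are non-negative,
it is enough to sieve by finitely many primes. Fix $z\ge2$, let $Q$ be
the product of the primes $\ell\le z$, and put
\[\lambda(a,b)=\sum_{d|Q,\ d^4|a,\ d^6|b}\mu(d),\qquad
V_z=\sum_{d|Q}\frac{\mu(d)}{d^{10}}=\prod_{\ell\le z}(1-\ell^{-10}).\]
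Then $\lambda$ takes only the values $0$ and $1$, and equals $1$ on
$\cC$. If $p\nmid d$, the substitution $x\mapsto d^2x$ shows that
$\sigma_p(d^4a,d^6b)=\sigma_p(a,b)$. Consequently
\[M(d^4a,d^6b)=M(a,b)+O_d(1/\cL).\]
For each of the finitely many $d|Q$ we apply (\ref{5.1}) to the weights
$w_1(d^4x)$ and $w_2(d^6x)$, with the same $T$ and $X$. This replaces $I$
by $d^{-10}I$, and on summing over $d$ we obtain
\begin{equation}\label{5.2}
\sum_{a,b}w_T\lambda\sim V_zIAB,\qquad
\sum_{a,b}w_T\lambda M\sim\kappa V_zIAB.
\end{equation}
Lemma 1 now gives
\begin{equation}\label{5.3}
\sum_{(a,b)\in\cC}w_T(a,b)\,r(E_{a,b})\le\sum_{a,b}w_T\lambda r
\le(\kappa+o(1))V_zIAB.
\end{equation}

To estimate $\cS(T)$, consider the pairs $(a,b)\notin\cC$ with
$w_T\lambda\neq0$. There are $O(B)$ of them with $ab\Delta=0$. For each
of the others there is a prime $\ell>z$ such that $a$ and $b$ are
non-zero multiples of $\ell^4$ and $\ell^6$ respectively. A given $\ell$
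accounts for $O(AB\ell^{-10})$ such pairs. Since $V_z\ge1/\zeta(10)$, it
follows from (\ref{5.2}) that
\[\cS(T)=\big(1+O(z^{-9})+o(1)\big)V_zIAB,\]
where the constant in $O(z^{-9})$ is independent of $z$. Comparing this
with (\ref{5.3}), we conclude that for all large $z$
\[\limsup_{T\to\infty}\frac1{\cS(T)}\sum_{(a,b)\in\cC}
w_T(a,b)\,r(E_{a,b})\le
\Big(\frac{1}{2/3-\delta}+\frac12\Big)\big(1+O(z^{-9})\big).\]
The left-hand side depends on neither $z$ nor $\delta$. Theorem 1
follows on letting $z\to\infty$ and then $\delta\to0$.

\end{document}
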